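\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assu}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Pc}{\mathbf{P}_c}
\newcommand{\Pd}{\mathbf{P}_d}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

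\begin{document}

\title{Radiation Damping, Weak Resonance, and Energy Balance in Cubic Klein-Gordon Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the cubic Klein-Gordon equation in three dimensions with a potential that carries one bound state, of frequency $\omega$, where $(2N-1)\omega<m<(2N+1)\omega$. Lei, Liu and Yang \cite{LLY} proved that, under a Fermi's Golden Rule condition, the amplitude of the bound state decays exactly like $t^{-1/(4N)}$.

We give a short proof of their theorem. It uses no Birkhoff normal form, no modulation theory and no estimates for singular resolvents. We subtract one polynomial from the continuous part of the solution, compute the energy gained by the remainder, and apply conservation of energy. The argument also removes one hypothesis on the potential, gives the Golden Rule coefficient explicitly, and determines the constant in the decay law.
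\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}
On a compact domain, KAM theory shows that many oscillations of a linear Hamiltonian system survive a nonlinear perturbation. In the whole space, a harmonic of the oscillation may fall into the continuous spectrum. The oscillation then radiates, and a bound state becomes a long-lived metastable state. The rate of the loss is given by a nonlinear form of Fermi's Golden Rule.

The standard model for this phenomenon is
\begin{equation}\label{NLKG}
\begin{cases}
\partial_t^2u-\Delta u+m^2u+V(x)u=\lambda u^3, & x\in\bR^3,\ \lambda\in\bR\setminus\{0\},\\
u(0)=u_0,\quad \partial_tu(0)=u_1,
\end{cases}
\end{equation}
with $u$ real. The pair $\bu=(u,\partial_tu)$ has the conserved energy
\[
\cE[\bu]=\frac12\int \big((\partial_tu)^2+|\nabla u|^2+m^2u^2+Vu^2\big)\,dx-\frac\lambda4\int u^4\,dx .
\]

\begin{assu}\label{assu}
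The potential $V$ is real and has the following properties.\\
(V1) $|\partial^\alpha V(x)|\le C\jx^{-\delta}$ for $|\alpha|\le2$ and some $\delta>5$.\\
(V2) The operator $-\Delta+V$ has no resonance at zero.\\
(V3) The operator $H=B^2=-\Delta+V+m^2$ has continuous spectrum $[m^2,\infty)$ and exactly one eigenvalue. This eigenvalue $\omega^2$ is simple, and $0<\omega<m$.
\end{assu}

Let $\varphi$ be a real normalized eigenfunction, $\Pd$ the orthogonal projection onto $\varphi$, and $\Pc=I-\Pd$. The linear equation has the periodic solutions $R\cos(\omega t+\theta)\varphi$. When $3\omega>m$, Soffer and Weinstein \cite{SW} showed that the third harmonic generically damps the amplitude $R$ at the rate $t^{-1/4}$. In the weak resonance regime $3\omega<m$, the first harmonic that can radiate appears only at a higher order of perturbation theory.

\subsection{Related Works}
The instability mechanism goes back to Sigal \cite{Sigal}. An and Soffer \cite{AS} gave a proof of the lower bound in the setting of \cite{SW}, and L\'eger and Pusateri \cite{LP} treated a quadratic nonlinearity. For a general discrete spectrum, Bambusi and Cuccagna \cite{BC} proved scattering in the energy space, without a rate, by means of a Birkhoff normal form. Lei, Liu and Yang \cite{LLY} refined that normal form and obtained the sharp rate in the weak resonance regime. This is the theorem that we reprove. Its extensions to several eigenvalues \cite{LLY2} and to two dimensions \cite{Fan} also rest on the normal form.

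The method closest to ours is the \emph{refined profile} of Cuccagna and Maeda \cite{CM1,CM2}, which was applied to small solutions of one-dimensional Klein-Gordon equations in \cite{CMS}. We take from them the idea of replacing the normal form by a polynomial approximate solution whose leading error is resonant. They combine it with modulation and symplectic orthogonality, and obtain time-integrated estimates rather than rates. Our profile is a graph over the linear eigenspace, computed like the Taylor polynomial of a centre manifold \cite{Carr}.

Three other ideas are borrowed. Equating the energy lost by a mode with the energy radiated is a classical formal argument; see Manton and Merabet \cite{MM}. A rigorous relative of it, based on the energy of the profile, appears in \cite{CM2}. The use of the $L^8$ and $W^{1,4}$ estimates for the cubic term comes from \cite{SW}. The observation that the gradient of the radiation is needed only in a spatially weighted norm comes from \cite{LLY}.

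\subsection{Main Result}
Suppose that $(2N-1)\omega<m<(2N+1)\omega$ for an integer $N\ge1$, and put $k=2N+1$. Starting from $\varphi_1=\varphi$, define
\begin{equation}\label{rec}
\varphi_n=(H-n^2\omega^2)^{-1}\!\!\sum_{a+b+c=n}\!\!\varphi_a\varphi_b\varphi_c\quad(n=3,5,\dots,k-2),\qquad
g=\!\!\sum_{a+b+c=k}\!\!\varphi_a\varphi_b\varphi_c ,
\end{equation}
where $a,b,c$ run over the positive odd integers. We denote the spectral density of $f\in L^2$ at $k\omega$, when it exists, by
\[
\cS(f)=\langle\bar f,\delta(B-k\omega)f\rangle:=\lim_{h\downarrow0}\frac1{2h}\big\|\mathbf 1_{[-h,h]}(B-k\omega)f\big\|_{2}^2 .
\]
Corollary \ref{cor:Gamma} shows that $\cS(g)$ exists. The Golden Rule coefficient is
\begin{equation}\label{gamma}
\gamma=\frac{\pi\,\cS(g)}{(2\omega)^{2N+2}}\ge0 .
\end{equation}
Appendix \ref{app} verifies that this is the coefficient $\gamma$ of \cite{LLY}.

\begin{thm}\label{main}
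Let Assumption \ref{assu} hold, let $(2N-1)\omega<m<(2N+1)\omega$, and suppose that $\gamma>0$. For every $\lambda\neq0$ and $C_0>0$ there is $\epsilon_0>0$ with the following property. If
\begin{gather}
\|u_0\|_{W^{2,2}\cap W^{2,1}}+\|u_1\|_{W^{1,2}\cap W^{1,1}}\le\epsilon_0,\notag\\
\|\Pc u_0\|_{W^{2,2}\cap W^{2,1}}+\|\Pc u_1\|_{W^{1,2}\cap W^{1,1}}\le C_0\big(\|\Pd u_0\|_{2}+\|\Pd u_1\|_{2}\big),\label{data}
\end{gather}
then the solution of \eqref{NLKG} is global and has the form
\[
u(t,x)=R(t)\cos(\omega t+\theta(t))\varphi(x)+\eta(t,x),\qquad \eta=\Pc u .
\]
Uniformly in $t\in\bR$,
\begin{equation}\label{R}
R(t)=\frac{\big(1+O(R(0)^{1/4})\big)\,R(0)}{\big(1+4N(\omega/2)^{2N}\lambda^{2N}R(0)^{4N}\gamma|t|\big)^{\frac1{4N}}},
\end{equation}
and, as $t\to\pm\infty$,
\begin{equation}\label{theta}
\theta(t)=O(|t|^{1-\frac1{2N}}),\qquad \|\eta(t)\|_{L^8}=O(|t|^{-\frac3{4N}}).
\end{equation}
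Moreover, $4N(\omega/2)^{2N}\lambda^{2N}\gamma|t|R(t)^{4N}\to1$ as $t\to\pm\infty$, unless $u\equiv0$.
\end{thm}

\begin{rem}
Theorem \ref{main} contains \cite[Theorem 1.2]{LLY}. There \eqref{R} is stated as an upper and a lower bound with an unspecified constant, which absorbs the factor $(\omega/2)^{2N}$. The additional hypothesis of \cite{SW,LLY} on the derivatives $(x\cdot\nabla)^lV$, $l\le10$, is not needed here.
\end{rem}

\begin{rem}
For $N=1$ we have $g=\varphi^3$, as in \cite{SW}. For $N=2$ we have $g=3\varphi^2(H-9\omega^2)^{-1}\varphi^3$. In general, \eqref{rec} is the recursion for the top harmonics of the Poincar\'e-Lindstedt series. Similar formulas for Schr\"odinger equations appear in \cite{CM1}.
\end{rem}

\subsection{Outline of Proof}
Let $z$ be the complex amplitude of $\Pd\bu$. This coordinate is never changed. The harmonics below $m$ do not propagate, and they form a polynomial $\Psi(z)$ with localized coefficients. Subtracting it from the continuous part of the solution leaves a pair $\bv=(v,w)$, which solves a Klein-Gordon system with principal source $(z^k+\bar z^k)G$.

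In the equation for $z$, the damping term has order $4N+1$ and lies behind many larger conservative terms. The normal form is used in \cite{LLY} to organize these terms. We never compute them. Instead we differentiate the energy of $\bv$. To leading order, its derivative is the source times the linear response to the source, so an expansion to order $k=2N+1$ suffices:
\[
\frac d{dt}\cE[\bv]\approx(z^k+\bar z^k)\langle G,w\rangle\approx\Gamma|z|^{2k}+\text{(a total derivative)},\qquad\Gamma=\pi\cS(G).
\]
Since $\bv$ is orthogonal to $\varphi$, we have $\cE[\bu]-\cE[\bv]\approx2\omega^2|z|^2$. Conservation of $\cE[\bu]$ now says that $|z|^{-4N}$ grows linearly.

Two further choices shorten the estimates. The response $\langle G,w\rangle$ is a scalar convolution with an integrable kernel, so we can freeze the slowly varying amplitude inside the integral. This replaces the singular resolvent estimates. We also measure $\|v\|_{L^8}$ against a single weight, comparable to $|z(t)|(1+t)^{-1/2}$, which dominates both the initial and the emitted radiation. One bootstrap argument then covers all times, and the upper and lower bounds come from the same integration.

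\subsection{Structure of the Paper}
Section \ref{sec:pre} collects the linear estimates and the existence theory, which are the only results quoted in the proof. Section \ref{sec:source} constructs $\Psi$ and computes $\Gamma$. Section \ref{sec:err} bounds the error terms, and Section \ref{sec:asy} treats the dynamics of $\bv$ and $z$. Section \ref{sec:proof} closes the bootstrap.

\subsection{Notations}
We write $\langle f_1,f_2\rangle=\int f_1f_2\,dx$, $\|\cdot\|_r=\|\cdot\|_{L^r}$ and $\jx=(1+|x|^2)^{1/2}$. For times $t\ge0$ we put $\jt=1+t$ and $(a*b)(t)=\int_0^ta(t-s)b(s)\,ds$. For pairs $\bff=(f_1,f_2)$ we use
\[
\|\bff\|_{\cH_\sigma}=\|\jx^\sigma\bff\|_{H^1\times L^2},\qquad \cW_r=W^{2,r}\times W^{1,r},\qquad X=\cW_1\cap\cW_2 .
\]
The constants in $\lesssim$ and $O(\cdot)$ depend only on $V,m,\lambda,C_0$. A subscript $K$ allows them to depend also on the bootstrap constant $K$.

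\section{Preliminary}\label{sec:pre}

\subsection{Linear Dispersive Estimates}
Let $U(t)=(U_1(t),U_2(t))$ be the linear flow:
\[
U_1(t)\bff=\cos(tB)f_1+B^{-1}\sin(tB)f_2,\qquad U_2(t)\bff=\partial_tU_1(t)\bff .
\]
Put $\kappa(t)=\min\{t^{-3/8},t^{-9/8}\}$. This function is integrable on $(0,\infty)$, and $\jt^{-9/8}\le\kappa(t)$.

\begin{lem}[Brenner, Yajima, Komech-Kopylova]\label{lem:lin}
Under Assumption \ref{assu}, for $\bff=\Pc\bff$ and $t>0$,
\begin{align}
\|U_1(t)\bff\|_8&\lesssim\kappa(t)\|\bff\|_{\cW_{8/7}},\label{L8}\\
\|U(t)\bff\|_{W^{1,4}\times L^4}&\lesssim t^{-1/2}\|\bff\|_{\cW_{4/3}},\label{L4}\\
\|U(t)\bff\|_{\cH_{-3}}&\lesssim\jt^{-3/2}\|\bff\|_{\cH_3}.\label{loc}
\end{align}
\end{lem}

For $V=0$, \eqref{L8} and \eqref{L4} are the classical $L^{r'}$-$L^r$ estimates \cite{Br}. They carry over to $H$ because the wave operators are bounded on $W^{j,r}$ for $j\le2$ \cite{Y}. Both facts are stated in \cite[Theorems 2.1 and 2.2]{SW}, where one takes $(p',\theta)=(8,1)$ and $(4,0)$. Estimate \eqref{loc} is the main theorem of \cite{KK}, which allows any weight $\sigma>5/2$.

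By H\"older's inequality, $W^{1,4}\times L^4\subset\cH_{-3}$. Also $U(t)$ is bounded on $\cW_2$, and $H^2\subset L^8$. Hence, for $\bff=\Pc\bff$ and $t\ge0$,
\begin{equation}\label{free}
\|U_1(t)\bff\|_8\lesssim\jt^{-9/8}\|\bff\|_X,\qquad \|U(t)\bff\|_{\cH_{-3}}\lesssim\jt^{-1/2}\|\bff\|_X .
\end{equation}

\subsection{Localized Functions}
Let $\cA$ be the space of real functions $f$ such that $\jx^nf\in H^2$ for every $n$. It is an algebra, and $\cA\times\cA\subset X\cap\cH_3$.

\begin{lem}\label{lem:A}
If $E<m^2$, $f\in H^2$ is real, and $(H-E)f\in\cA$, then $f\in\cA$.
\end{lem}
\begin{proof}
Write $f=(-\Delta+m^2-E)^{-1}\big((H-E)f-Vf\big)$. The free resolvent maps $\jx^{-n}L^2$ into $\jx^{-n}H^2$, and multiplication by $V$ gains five powers of decay. Now iterate.
\end{proof}

In particular $\varphi\in\cA$, so $\Pc$ preserves $\cA$ and is bounded on all the spaces that we use. Moreover, $H-E$ has an inverse mapping $\Pc\cA$ into itself for every $E<m^2$, including $E=\omega^2$.

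\subsection{Global Well-Posedness and Energy Conservation}
Since $H\ge\omega^2$, the energy is comparable to $\|\bu\|_{\cH_0}^2$ near zero. By the standard theory \cite{CH}, small data in $\cH_0$ therefore give a unique global solution, $\cE[\bu]$ is constant, and
\begin{equation}\label{energy}
\sup_t\|\bu(t)\|_{\cH_0}\lesssim\|\bu(0)\|_{\cH_0}.
\end{equation}
If $\bu(0)\in\cW_2$, the bound $\|u^3\|_{H^1}\lesssim\|u\|_{H^1}^2\|u\|_{H^2}$ and Gronwall's inequality give $\bu\in C(\bR;\cW_2)\cap C^1(\bR;\cH_0)$. This justifies the computations below.

\section{Isolation of the Resonant Source}\label{sec:source}

Set $q=\langle\varphi,u\rangle$, $p=\langle\varphi,\partial_tu\rangle$ and $z=\frac12(q+\ii p/\omega)$. Then
\begin{equation}\label{eq:z}
\dot q=p,\qquad\dot p=-\omega^2q+\lambda\langle\varphi,u^3\rangle,\qquad \dot z=-\ii\omega z+\frac{\ii\lambda}{2\omega}\langle\varphi,u^3\rangle .
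\end{equation}

\subsection{The Profile}
We regard polynomials in $(q,p)$ also as polynomials in $(z,\bar z)$. Given a polynomial $\Psi$ with values in $\Pc\cA$, put
\[
\Phi=q\varphi+\Psi,\qquad D=p\,\partial_q+\big(-\omega^2q+\lambda\langle\varphi,\Phi^3\rangle\big)\partial_p .
\]
Thus $D$ would be the time derivative if $u$ were equal to $\Phi$.

\begin{lem}\label{lem:profile}
There are $G\in\Pc\cA$ and a polynomial $\Psi=O(|z|^3)$ with values in $\Pc\cA$ such that
\begin{equation}\label{profile}
\lambda\Phi^3-H\Phi-D^2\Phi=(z^k+\bar z^k)G+\mathcal R,
\end{equation}
where $\mathcal R$ is a polynomial with values in $\Pc\cA$ and no terms of degree less than $k+2$.
\end{lem}
\begin{proof}
Call $\sum z^a\bar z^b\psi_{ab}$ admissible if only odd degrees $a+b$ occur and the coefficients are real, with $\psi_{ab}=\psi_{ba}$. Equivalently, the polynomial is real-valued, odd in $(q,p)$, and even in $p$. We look for an admissible $\Psi$ with $3\le a+b\le k$.

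Since $D^2q=-\omega^2q+\lambda\langle\varphi,\Phi^3\rangle$, the left side of \eqref{profile} equals
\begin{equation}\label{projected}
\lambda\Pc\Phi^3-H\Psi-D^2\Psi .
\end{equation}
This is admissible, because $D$ preserves the parity of the degree and reverses the parity in $p$. The linear part $p\partial_q-\omega^2q\partial_p$ of $D$ multiplies $z^a\bar z^b$ by $-\ii\omega(a-b)$, and the rest of $D$ raises degrees by at least two. So the coefficient of $z^a\bar z^b$ in \eqref{projected} is
\[
g_{ab}-\big(H-(a-b)^2\omega^2\big)\psi_{ab},
\]
where $g_{ab}=g_{ba}\in\Pc\cA$ depends only on the coefficients of $\Psi$ of degree less than $a+b$.

Proceed by induction on the degree. If $|a-b|\le k-2$, then $(a-b)^2\omega^2<m^2$, and we choose $\psi_{ab}\in\Pc\cA$ to make this coefficient vanish. The only other indices are $(k,0)$ and $(0,k)$. For these we put $\psi_{k0}=\psi_{0k}=0$ and $G=g_{k0}$.
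\end{proof}

\subsection{The Equation for the Radiation}
Define
\[
\bv=(v,w)=\bu-(\Phi,D\Phi)=\Pc\bu-(\Psi,D\Psi),
\]
where the polynomials are evaluated at $z(t)$. Both $v$ and $w$ are orthogonal to $\varphi$. By \eqref{eq:z}, every polynomial $P$ satisfies
\[
\frac d{dt}P=DP+e\,\partial_pP,\qquad e:=\lambda\langle\varphi,u^3-\Phi^3\rangle .
\]
Apply $\Pc$ to \eqref{NLKG}, and use \eqref{profile}, \eqref{projected} and the identity $u^3-\Phi^3=v^3+3\Phi uv$. This gives
\begin{equation}\label{eq:v}
\dot v=w+F_1,\qquad \dot w=-Hv+\lambda\Pc v^3+(z^k+\bar z^k)G+F_2,
\end{equation}
with the localized error
\[
\bF=(F_1,F_2)=\big(-e\,\partial_p\Psi,\ \ 3\lambda\Pc(\Phi uv)+\mathcal R-e\,\partial_pD\Psi\big)=\Pc\bF .
\]
In integral form,
\begin{equation}\label{duhamel}
\bv(t)=U(t)\bv(0)+\int_0^tU(t-s)\Big[(z^k+\bar z^k)(0,G)+\bF+(0,\lambda\Pc v^3)\Big](s)\,ds .
\end{equation}

\subsection{The Golden Rule Coefficient}
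The next lemma serves only to evaluate $\cS(G)$. We state it for a general approximate solution, so that it also applies in Appendix \ref{app}. Let $\mathcal N(\bff)=(f_2,-Hf_1+\lambda f_1^3)$ be the vector field of \eqref{NLKG}.

\begin{lem}\label{lem:inv}
Let $\mathbf M(z)\in\cW_2$ and $Z(z)\in\mathbb C$ be smooth near $z=0$, with $M_1=(z+\bar z)\varphi+O(|z|^2)$ and $Z=-\ii\omega z+O(|z|^2)$. Suppose that, in $\cH_0$,
\begin{equation}\label{approx}
\mathcal N(\mathbf M)-(Z\partial_z+\bar Z\partial_{\bar z})\mathbf M=z^k\mathbf r+\bar z^k\bar{\mathbf r}+O(|z|^{k+1}),\qquad\mathbf r=(r_1,r_2).
\end{equation}
Then $\cS(r_2-\ii k\omega r_1)=\lambda^{2N}\cS(g)$, and each side exists if the other does.
\end{lem}
\begin{proof}
Pass to Taylor series and treat $z,\bar z$ as independent variables. There are formal series $z=\zeta+\sum_{n\ge2}\alpha_n\zeta^n$ and $\bar z=\sum_{n\ge2}\alpha_n'\zeta^n$ such that $-\ii\omega\zeta\partial_\zeta(z,\bar z)=(Z,\bar Z)$. Indeed, at order $n$ this equation prescribes $(n-1)\alpha_n$ and $(n+1)\alpha_n'$ in terms of earlier coefficients.

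Substitute these series into \eqref{approx}. The operator $Z\partial_z+\bar Z\partial_{\bar z}$ becomes $-\ii\omega\zeta\partial_\zeta$, the right side becomes $\zeta^k\mathbf r+O(\zeta^{k+1})$, and $M_1=\sum_{n\ge1}\zeta^n\phi_n$ with $\phi_1=\varphi$ and $\phi_n\in H^2$. Eliminating $M_2$ gives
\[
(H-n^2\omega^2)\phi_n=\lambda\sum_{a+b+c=n}\phi_a\phi_b\phi_c-\delta_{nk}(r_2-\ii k\omega r_1),\qquad2\le n\le k .
\]
The operators on the left are injective. By induction on $n<k$, we get $\phi_n=0$ for even $n$ and $\phi_n=\lambda^{(n-1)/2}\varphi_n$ for odd $n$. The equation for $n=k$ then reads
\[
r_2-\ii k\omega r_1=\lambda^Ng-(H-k^2\omega^2)\phi_k .
\]
The last term does not affect $\cS$, since $\|\mathbf 1_{[-h,h]}(B-k\omega)(H-k^2\omega^2)\phi_k\|_2=O(h)$.
\end{proof}

The linear response to the source is described by
\[
c(\tau)=\langle G,\cos(\tau B)G\rangle,\qquad\hat c=\int_0^\infty c(\tau)\mathrm e^{\ii k\omega\tau}\,d\tau,\qquad\Gamma=2\Re\hat c .
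\]
The integral converges absolutely, because $|c(\tau)|\lesssim\langle\tau\rangle^{-3/2}$ by \eqref{loc}.

\begin{cor}\label{cor:Gamma}
The densities $\cS(G)$ and $\cS(g)$ exist, and $\Gamma=\pi\cS(G)=\lambda^{2N}(2\omega)^{2N+2}\gamma$.
\end{cor}
\begin{proof}
The integrable function $c$ is the cosine transform of the spectral measure of $B$ associated with $G$. By Fourier inversion, this measure has the continuous density $\frac2\pi\int_0^\infty c(\tau)\cos(s\tau)\,d\tau$ for $s>0$. At $s=k\omega$ this gives $\Gamma=\pi\cS(G)$. Now apply Lemma \ref{lem:inv} with $\mathbf M=(\Phi,D\Phi)$, $Z=Dz$ and $\mathbf r=(0,G)$.
\end{proof}

\section{Error Estimates}\label{sec:err}

From now on the hypotheses of Theorem \ref{main} are in force, and $t\ge0$. Put $\eps=|z(0)|\lesssim\epsilon_0$. By \eqref{data}, $\|\bu(0)\|_X\lesssim\eps$. If $\eps=0$ then $u\equiv0$, so we assume $\eps>0$. By \eqref{energy},
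\begin{equation}\label{small}
\|\bv(0)\|_X+\sup_t\|\bv(t)\|_{\cH_0}\lesssim\eps .
\end{equation}
The expected amplitude and the weight for the radiation are
\[
\rho(t)=(\eps^{-4N}+\beta t)^{-\frac1{4N}},\qquad\mu(t)=\rho(t)\jt^{-1/2},\qquad\text{where }\beta=\frac{N\Gamma}{\omega^2}>0 .
\]
We take $\eps\le1$ so small that $\beta\eps^{4N}\le1$. Then $\rho$ is decreasing, $\jt^{1/4}\rho$ is nondecreasing, and
\begin{equation}\label{weights}
\rho^{4N}\lesssim\jt^{-1},\qquad\rho^k\lesssim\mu,\qquad\eps\jt^{-3/4}\le\mu\le\rho\le\eps .
\end{equation}

\begin{lem}\label{lem:conv}
We have $\kappa*\mu\lesssim\mu$, $\ \kappa*(\rho^{1/2}\mu)\lesssim\rho^{1/2}\mu$, and $\ t^{-1/2}*\mu^2\lesssim\eps\jt^{-1/2}$.
\end{lem}
\begin{proof}
Splitting the integrals at $t/2$ gives
\[
\kappa*\jt^{-7/8}\lesssim\jt^{-7/8},\qquad t^{-1/2}*\jt^{-1-\frac1{4N}}\lesssim\jt^{-1/2}.
\]
The first two claims follow because $\jt^{7/8}\mu$ and $\jt^{7/8}\rho^{1/2}\mu=(\jt^{1/4}\rho)^{3/2}$ are nondecreasing. The third follows because $\mu^2\lesssim\eps\jt^{-1-\frac1{4N}}$.
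\end{proof}

In the rest of this section and in Section \ref{sec:asy}, we work on an interval $[0,T]$ on which, for some $K\ge1$,
\begin{equation}\label{boot}
\tfrac12\rho\le|z|\le2\rho,\qquad\|v\|_8\le K\mu,\qquad\|\bv\|_{\cH_{-3}}\le K\eps\jt^{-1/2}.
\end{equation}
No constant will depend on $T$ or $\eps$. Put $A(t)=\mathrm e^{\ii\omega t}z(t)$. Since $u=\Phi+v$, \eqref{boot} and \eqref{eq:z} give
\begin{equation}\label{slow}
\|\Phi\|_8+\|v\|_8+\|u\|_8\lesssim_K\rho,\qquad|\dot A|=|\dot z+\ii\omega z|\lesssim_K\rho^3 .
\end{equation}

\begin{lem}\label{lem:err}
Under \eqref{boot},
\begin{gather}
\|\bF\|_{\cW_{8/7}}+\|v^3\|_{W^{1,8/7}}\lesssim_K\rho^{1/2}\mu,\label{err1}\\
\|\bF\|_{\cH_3}\lesssim_K\rho^2\mu,\qquad\|v^3\|_{W^{1,4/3}}\lesssim_K\eps\mu^2.\label{err2}
\end{gather}
\end{lem}
\begin{proof}
We have $|e|\lesssim(\|u\|_8+\|\Phi\|_8)^2\|v\|_8\lesssim_K\rho^2\mu$ and $|z|^{k+2}\lesssim\rho^2\mu$. Hence $e\,\partial_p\Psi$, $e\,\partial_pD\Psi$ and $\mathcal R$ are linear combinations of finitely many fixed elements of $\cA$, with coefficients $O_K(\rho^2\mu)$.

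The remaining term of $\bF$ comes from $\Phi uv=\Phi^2v+\Phi v^2$. H\"older's inequality, with $\frac12=\frac14+\frac18+\frac18$ and $\frac78=\frac14+\frac18+\frac12$, gives
\begin{align*}
\|\jx^3\Phi uv\|_2&\le\|\jx^3\Phi\|_4\|u\|_8\|v\|_8\lesssim_K\rho^2\mu,\\
\|\Phi uv\|_{W^{1,8/7}}&\lesssim\|\jx^3\Phi\|_{W^{1,4}}\big(\|\Phi\|_8+\|v\|_8\big)\|\bv\|_{\cH_{-3}}\lesssim_K\rho^2\eps\jt^{-1/2}=\eps\rho\mu .
\end{align*}
For the cubic term we use \eqref{small} and $\|v\|_{16/3}\le\|v\|_2^{1/6}\|v\|_8^{5/6}$:
\begin{align*}
\|v^3\|_{W^{1,8/7}}&\lesssim\|v\|_{H^1}\|v\|_{16/3}^2\lesssim_K\mu^{5/3}\le\rho^{1/2}\mu,\\
\|v^3\|_{W^{1,4/3}}&\lesssim\|v\|_{H^1}\|v\|_8^2\lesssim_K\eps\mu^2.\qedhere
\end{align*}
\end{proof}

\section{Asymptotic Behavior}\label{sec:asy}

\subsection{Dynamics of $\bv$}

\begin{prop}\label{prop:v}
There is a constant $C_1$, independent of $K$, such that \eqref{boot} implies
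\[
\|v\|_8\le(C_1+C_K\eps^{1/2})\mu,\qquad\|\bv\|_{\cH_{-3}}\le(C_1+C_K\eps^{1/2})\,\eps\jt^{-1/2}.
\]
\end{prop}
\begin{proof}
In \eqref{duhamel}, the free term is bounded by \eqref{free} and \eqref{small}. The principal source has size $|z|^k\le(2\rho)^k\le C\mu$, with $C$ independent of $K$. By \eqref{L8} and \eqref{err1},
\[
\|v\|_8\le C\eps\jt^{-9/8}+(C+C_K\eps^{1/2})\,\kappa*\mu .
\]
For the weighted norm, apply \eqref{L4} to the cubic term and \eqref{loc} to the other two sources. By \eqref{err2},
\[
\|\bv\|_{\cH_{-3}}\le C\eps\jt^{-1/2}+(C+C_K\eps^2)\,\kappa*\mu+C_K\eps\,(t^{-1/2}*\mu^2).
\]
Lemma \ref{lem:conv} and the inequalities $\eps\jt^{-9/8}\le\mu\le\eps\jt^{-1/2}$ complete the proof.
\end{proof}

We also need the leading term of one scalar component of $\bv$.

\begin{lem}\label{lem:resp}
Under \eqref{boot}, $\ \langle G,w\rangle=2\Re(\hat cz^k)+O_K\big(\jt^{-9/8}+\rho^{1/2}\mu\big)$.
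\end{lem}
\begin{proof}
By self-adjointness and \eqref{free},
\[
|\langle G,U_2(t)\bff\rangle|=\big|\langle U_1(t)(G,0),f_2\rangle-\langle U_1(t)(0,G),Hf_1\rangle\big|\lesssim\jt^{-9/8}\|\bff\|_{\cW_{8/7}} .
\]
So \eqref{duhamel}, \eqref{err1} and Lemma \ref{lem:conv} give
\[
\langle G,w\rangle=2\Re(c*z^k)+O_K\big(\jt^{-9/8}+\rho^{1/2}\mu\big).
\]
Let $0\le s\le t$ and $\tau=t-s$. Since $\rho$ is decreasing, \eqref{slow} yields
\[
|z^k(s)-\mathrm e^{\ii k\omega\tau}z^k(t)|=|A^k(s)-A^k(t)|\lesssim_K\rho^k(s)\min\{1,\rho^2(s)\tau\}\lesssim(\rho^{1/2}\mu)(s)\,\tau^{1/4}.
\]
Moreover $\tau^{1/4}|c(\tau)|\lesssim\kappa(\tau)$. Therefore
\[
|(c*z^k)(t)-\hat cz^k(t)|\lesssim_K\kappa*(\rho^{1/2}\mu)+\rho^k\int_t^\infty|c(\tau)|\,d\tau\lesssim\rho^{1/2}\mu+\rho^k\jt^{-1/2}\lesssim\rho^{1/2}\mu.\qedhere
\]
\end{proof}

\subsection{Dynamics of $z$}
Up to normalization and one small correction, the energy left in the bound state is
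\[
J=\frac1{2\omega^2}\Big(\cE[\bu]-\cE[\bv]+\Re\frac{\ii\hat cz^{2k}}{k\omega}\Big).
\]

\begin{prop}[Energy balance]\label{prop:J}
Under \eqref{boot},
\[
J=|z|^2\big(1+O_K(\rho)\big),\qquad\dot J=-\frac\Gamma{2\omega^2}|z|^{2k}+O_K(\rho^{1/2}\mu^2).
\]
\end{prop}
\begin{proof}
Let $Q$ be the quadratic part of $\cE$. By orthogonality and \eqref{small},
\[
Q[\bu]=\tfrac12(p^2+\omega^2q^2)+Q[\bv+(\Psi,D\Psi)]=2\omega^2|z|^2+Q[\bv]+O(\rho^3).
\]
Also $\int|u^4-v^4|\,dx\lesssim\|\Phi\|_{8/5}(\|u\|_8+\|v\|_8)^3\lesssim_K\rho^4$. Since $|z|\ge\rho/2$, the first claim follows.

By \eqref{eq:v} and $\Pc w=w$,
\[
\frac d{dt}\cE[\bv]=(z^k+\bar z^k)\langle G,w\rangle+\langle Hv-\lambda v^3,F_1\rangle+\langle w,F_2\rangle .
\]
Integrate by parts once in $\langle Hv,F_1\rangle$, and note that $\|\jx^{-3}v^3\|_2\le\|v\|_6^2\|\jx^{-3}v\|_6\lesssim\|\bv\|_{\cH_{-3}}$. The last two terms are then bounded by
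\[
C\|\bv\|_{\cH_{-3}}\|\bF\|_{\cH_3}\lesssim_K\jt^{-1/2}\rho^2\mu=\rho\mu^2 .
\]
For the first term we use Lemma \ref{lem:resp}, together with $\rho^k\lesssim\mu$ and $\rho^k\jt^{-9/8}\le\rho^3\jt^{-1}=\rho\mu^2$. Since $\Gamma=2\Re\hat c$, we obtain
\[
\frac d{dt}\cE[\bv]=\Gamma|z|^{2k}+2\Re(\hat cz^{2k})+O_K(\rho^{1/2}\mu^2).
\]
Finally, by \eqref{slow},
\[
\frac d{dt}\Re\frac{\ii\hat cz^{2k}}{k\omega}=2\Re(\hat cz^{2k})+O_K(\rho^{2k+2}),
\]
and $\rho^{2k+2}\lesssim\rho^2\mu^2$. As $\cE[\bu]$ is constant, the second claim follows.
\end{proof}

\begin{cor}\label{cor:z}
If \eqref{boot} holds and $\eps$ is small in terms of $K$, then $|z|=\big(1+O_K(\eps^{1/4})\big)\rho$.
\end{cor}
\begin{proof}
For small $\eps$ we have $J>0$. Since $\rho^{-2k}\mu^2=\rho^{-4N}\jt^{-1}\gtrsim1$, Proposition \ref{prop:J} gives
\begin{equation}\label{linear}
\frac d{dt}J^{-2N}=-2NJ^{-k}\dot J=\beta+O_K\big(\rho^{1/2}\rho^{-4N}\jt^{-1}\big).
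\end{equation}
The function $\rho^{-4N}$ is increasing, and $\rho^{1/2}\jt^{-1}\lesssim\eps^{1/4}\jt^{-1-\frac1{16N}}$. So the integral of the error over $[0,t]$ is $O_K(\eps^{1/4}\rho^{-4N}(t))$. Also $J^{-2N}(0)=\eps^{-4N}(1+O_K(\eps))$. Hence
\[
J^{-2N}(t)=\eps^{-4N}+\beta t+O_K\big(\eps^{1/4}\rho^{-4N}(t)\big)=\rho^{-4N}(t)\big(1+O_K(\eps^{1/4})\big).
\]
The claim follows from $J=|z|^2(1+O_K(\rho))$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Fix $K\ge4C_1$ so large that the inequalities \eqref{boot} hold strictly at $t=0$. By \eqref{small}, $K$ can be chosen independently of $\eps$. Then take $\epsilon_0$ small in terms of $K$. If \eqref{boot} holds on $[0,T]$, Proposition \ref{prop:v} and Corollary \ref{cor:z} show that it holds there with strict inequalities. All the quantities involved are continuous in $t$. Hence \eqref{boot} and its consequences hold for all $t\ge0$.

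Since $z$ never vanishes, we can write $z=\frac12R\,\mathrm e^{-\ii(\omega t+\theta)}$ with $R>0$ and $\theta\in C^1$. Then $q=R\cos(\omega t+\theta)$, which gives the decomposition of $u$ with $\eta=\Psi+v$. By Corollary \ref{cor:Gamma},
\[
2^{-4N}\beta=4N(\omega/2)^{2N}\lambda^{2N}\gamma .
\]
As $R(0)=2\eps$, Corollary \ref{cor:z} is exactly \eqref{R}. By \eqref{slow} and \eqref{weights},
\[
|\dot\theta|\le\frac{|\dot A|}{|A|}\lesssim\rho^2\lesssim\jt^{-\frac1{2N}},\qquad
\|\eta\|_8\lesssim\rho^3+\mu\lesssim\jt^{-\frac3{4N}}+\jt^{-\frac{2N+1}{4N}} .
\]
These bounds give \eqref{theta}. The error in \eqref{linear} tends to zero as $t\to\infty$, so $J^{-2N}/t\to\beta$. Thus $\beta t|z|^{4N}\to1$, which is the last assertion of the theorem.

For negative times, apply the result to $u(-t)$. Its data $(u_0,-u_1)$ satisfy the same hypotheses. \qed

\appendix
\section{Comparison with the Normal Form Coefficient}\label{app}

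The proof above does not depend on this appendix. Here we check that \eqref{gamma} is the constant of \cite{LLY}, so that the two theorems have the same resonance hypothesis.

We first recall how that constant is defined in \cite[Sections 3 and 4]{LLY}. One takes $\lambda=1$ and uses coordinates $(\xi,f)$ with
\[
\xi=\sqrt{2\omega}\,z,\qquad\Pc\bu=\frac1{\sqrt2}\big(B^{-1/2}(f+\bar f),\ -\ii B^{1/2}(f-\bar f)\big).
\]
One then makes an analytic change of variables $\mathcal T$, which differs from the identity by a smoothing map of cubic order. At $f=0$, the transformed equations read
\begin{equation}\label{nf}
\dot\xi=-\ii\omega\xi+O(|\xi|^3),\qquad\dot f=-\ii\xi^k\chi+O(|\xi|^{k+2}),
\end{equation}
where $\chi$ is the function denoted there by $\bar\Phi_{0,2N+1}$. The constant is
\[
\gamma_{\rm nf}=k\Im\langle\bar\chi,(B-k\omega-\ii0)^{-1}\chi\rangle=k\pi\cS(\chi).
\]
(The second expression for it in \cite{LLY} omits the factor $\pi$, which has no effect on the theorem.)

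Let $\mathbf M(z)\in\cW_2$ be the point with coordinates $\mathcal T(\sqrt{2\omega}\,z,0)$. Let $Z(z)$ be the right side of the first equation in \eqref{nf}, divided by $\sqrt{2\omega}$. The vector $\mathcal N(\mathbf M)$ is the image of \eqref{nf} under $d\mathcal T(\xi,0)=I+O(|z|^2)$. The $\xi$ component of \eqref{nf} contributes exactly $(Z\partial_z+\bar Z\partial_{\bar z})\mathbf M$. The $f$ component then gives \eqref{approx} with
\[
\mathbf r=-\frac{(2\omega)^{k/2}}{\sqrt2}\big(\ii B^{-1/2}\chi,\ B^{1/2}\chi\big),\qquad
r_2-\ii k\omega r_1=-\frac{(2\omega)^{k/2}}{\sqrt2}\big(B^{1/2}+k\omega B^{-1/2}\big)\chi .
\]
At $B=k\omega$, the square of the multiplier acting on $\chi$ equals $k(2\omega)^{k+1}$. Lemma \ref{lem:inv} therefore gives $\cS(g)=k(2\omega)^{k+1}\cS(\chi)$, that is, $\gamma_{\rm nf}=\gamma$. The normalization $\lambda=-1$ gives the same value, since only $\lambda^{2N}$ enters.

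\begin{thebibliography}{99}

\bibitem{AS} X. An and A. Soffer, Fermi's golden rule and $H^1$ scattering for nonlinear Klein-Gordon equations with metastable states, \emph{Discrete Contin. Dyn. Syst.} 40 (2020), 331--373.

\bibitem{BC} D. Bambusi and S. Cuccagna, On dispersion of small energy solutions of the nonlinear Klein Gordon equation with a potential, \emph{Amer. J. Math.} 133 (2011), 1421--1468.

\bibitem{Br} P. Brenner, On scattering and everywhere defined scattering operators for nonlinear Klein-Gordon equations, \emph{J. Differential Equations} 56 (1985), 310--344.

\bibitem{Carr} J. Carr, \emph{Applications of Centre Manifold Theory}, Springer, 1981.

\bibitem{CH} T. Cazenave and A. Haraux, \emph{An Introduction to Semilinear Evolution Equations}, Oxford University Press, 1998.

\bibitem{CM1} S. Cuccagna and M. Maeda, Coordinates at small energy and refined profiles for the nonlinear Schr\"odinger equation, arXiv:2004.01366.

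\bibitem{CM2} S. Cuccagna and M. Maeda, Asymptotic stability of kink with internal modes under odd perturbation, arXiv:2203.13468.

\bibitem{CMS} S. Cuccagna, M. Maeda and S. Scrobogna, Small energy stabilization for 1D nonlinear Klein Gordon equations, arXiv:2206.08012.

\bibitem{Fan} K. Fan, Resonance, energy transfer and radiation damping for cubic Klein-Gordon equations in 2D, arXiv:2612.10423.

\bibitem{KK} A. I. Komech and E. A. Kopylova, Weighted energy decay for 3D Klein-Gordon equation, \emph{J. Differential Equations} 248 (2010), 501--520; arXiv:1003.3799.

\bibitem{LP} T. L\'eger and F. Pusateri, Internal modes and radiation damping for quadratic Klein-Gordon in 3D, arXiv:2112.13163.

\bibitem{LLY} Z. Lei, J. Liu and Z. Yang, Energy transfer, weak resonance, and Fermi's golden rule in Hamiltonian nonlinear Klein-Gordon equations, arXiv:2201.06490.

\bibitem{LLY2} Z. Lei, J. Liu and Z. Yang, Energy transfer and radiation in Hamiltonian nonlinear Klein-Gordon equations: general case, arXiv:2307.16191.

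\bibitem{MM} N. S. Manton and H. Merabet, $\phi^4$ kinks: gradient flow and dynamics, \emph{Nonlinearity} 10 (1997), 3--18.

\bibitem{Sigal} I. M. Sigal, Non-linear wave and Schr\"odinger equations. I. Instability of periodic and quasiperiodic solutions, \emph{Comm. Math. Phys.} 153 (1993), 297--320.

\bibitem{SW} A. Soffer and M. I. Weinstein, Resonances, radiation damping and instability in Hamiltonian nonlinear wave equations, \emph{Invent. Math.} 136 (1999), 9--74; arXiv:chao-dyn/9807003.

\bibitem{Y} K. Yajima, The $W^{k,p}$-continuity of wave operators for Schr\"odinger operators, \emph{J. Math. Soc. Japan} 47 (1995), 551--581.

\end{thebibliography}

\end{document}
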